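\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sfd}{\mathsf{d}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\ppi}{\boldsymbol{\pi}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\entv}{\mathrm{Ent}_{\mm}}
\newcommand{\prob}[1]{\mathscr{P}(#1)}
\newcommand{\probt}[1]{\mathscr{P}_2(#1)}
\newcommand{\geo}{\mathrm{Geo}}
\newcommand{\gopt}{\mathrm{OptGeo}}
\newcommand{\e}{\mathrm{e}}

\begin{document}

\title[A short proof of essential non-branching]
{A short proof of essential non-branching\\ in strong $CD(K,\infty)$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


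\begin{abstract}
We give a short direct proof of the theorem of Rajala and Sturm that strong
$CD(K,\infty)$-spaces are essentially non-branching. The branching of an optimal
transport during one time step is bounded by a second difference of its entropy.
These second differences telescope, and their sum tends to zero with the step size.

The same estimate, started at time zero, yields existence and uniqueness of
optimal maps between absolutely continuous measures.
\end{abstract}

\maketitle

\section{Introduction}

In the theory of Sturm \cite{S2006} and of Lott and Villani \cite{LV2009}, a lower
Ricci curvature bound on a metric measure space is a convexity property of the
entropy in the Wasserstein space. The $CD(K,\infty)$ condition asks that any two
measures be joined by some geodesic along which the entropy is $K$-convex. This
leaves room for a great deal of branching, as every finite-dimensional normed space
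satisfies it with $K=0$. Rajala and Sturm \cite{RS2014} discovered that branching
becomes negligible for optimal transport when ``some geodesic'' is replaced by
``every geodesic''. Spaces with this property are called \emph{strong
$CD(K,\infty)$-spaces}.

Our setting is that of \cite{RS2014}. The metric space $(X,\sfd)$ is complete,
separable and geodesic, the Borel measure $\mm$ is locally finite, and $K\in\R$.
A set of geodesics is \emph{non-branching} if no two distinct elements of it agree
on an interval $[0,t]$ with $t>0$. The space is \emph{essentially non-branching} if,
whenever $\mu_0,\mu_1\in\probt X$ and $\mu_0,\mu_1\ll\mm$, each
$\ppi\in\gopt(\mu_0,\mu_1)$ gives full measure to a non-branching Borel set.
The remaining notation is explained in Section \ref{sec:preli}.

\begin{theorem}[{Rajala and Sturm \cite[Theorem 1.1]{RS2014}}]\label{thm:main}
If $(X,\sfd,\mm)$ satisfies the strong $CD(K,\infty)$ condition, then it is
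essentially non-branching.
\end{theorem}

The theorem applies in particular to $RCD(K,\infty)$-spaces, see
\cite{AGS2014,DS2008}. Our purpose is to give it a simpler proof.

The proof in \cite{RS2014}, which develops an idea of Rajala \cite{R2012}, is by
contradiction. From a branching plan one builds two transports that coincide up to
some time and are mutually singular shortly afterwards. The entropy of their average
then loses $\log 2$ too quickly. The construction takes a localization to a small
ball, a disintegration, a measure on pairs of geodesics, a measurable selection and
a combinatorial lemma, and it is followed by a chain of quantitative entropy
estimates. Schultz \cite{Sch2018} gave a variant which leads directly to optimal maps
and avoids the measurable selection. It retains the other ingredients, and adds a
bound for the intermediate densities and a lemma of Gigli \cite{G2012} on the size
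of their supports. The recent extension by Han and Liu \cite[Theorem 2.5]{HL2026}
to entropy inequalities with an additive error takes its two branches from
Steps 1--6 of \cite{RS2014}.

We keep two ideas from these works. The first, from \cite{R2012,RS2014}, is to compare
the entropy of a sum of two transports with the entropies of the summands. The
second, from Step 3 of the proof in \cite{Sch2018}, is to follow the overlap
$\int\min\{\rho^1_t,\rho^2_t\}\,\d\mm$ of two densities along equally spaced times,
cutting along the set $\{\rho^1_t>\rho^2_t\}$. What we add is inequality
\eqref{eq:onestep}, which bounds the loss of overlap in one time step by the second
difference of the entropy of the \emph{whole} plan, with the usual quadratic
correction for $K$. The same function appears at every step, so the bounds
telescope. Thus no pair of branches has to be constructed, and none of the tools
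listed in the previous paragraph is needed. Apart from the definitions we use only
the inner regularity of measures, the optimality of restricted plans and the
continuity of convex functions on open intervals.

Combined with the lower semicontinuity of the entropy, the same inequality gives
the other main result of \cite{RS2014}.

\begin{corollary}[Rajala and Sturm \cite{RS2014}]\label{cor:maps}
In a strong $CD(K,\infty)$-space, let $\mu_0,\mu_1\in\probt X$ with
$\mu_0,\mu_1\ll\mm$. Then $\gopt(\mu_0,\mu_1)=\{T_\#\mu_0\}$ for some Borel map
$T\colon X\to\geo(X)$.
\end{corollary}

Optimal maps in non-branching $CD(K,\infty)$-spaces were obtained by Gigli
\cite{G2012}. In \cite{RS2014} the corollary is deduced from Gigli's argument and
Theorem \ref{thm:main} by mixing two plans at an intermediate time. Our proof only
ever restricts the given plan, and so it also recovers the theorem of Schultz on
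very strict $CD(K,\infty)$-spaces; see Remark \ref{rem:verystrict}.

\section{Preliminaries}\label{sec:preli}

The material in this section is standard, see \cite{AG2013,V2009}. Being locally
finite on a separable space, $\mm$ is $\sigma$-finite and is finite on compact sets.

\subsection{Optimal mass transportation}
Let $\prob X$ be the set of Borel probability measures on $X$, and $\probt X$ the set
of those with finite second moment. For $\mu_0,\mu_1\in\probt X$, the quantity
$W_2^2(\mu_0,\mu_1)$ is the minimum of $\int\sfd^2\,\d\sigma$ over all
$\sigma\in\prob{X\times X}$ with marginals $\mu_0$ and $\mu_1$. Minimizers are called
optimal. If $\sigma$ is optimal and $\tilde\sigma\le\sigma$ is a non-zero measure, then
the normalization of $\tilde\sigma$ is optimal between its own marginals. Otherwise
we could improve $\sigma$ by exchanging its part $\tilde\sigma$ for a cheaper one.

\subsection{Geodesics}
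The space $\geo(X)$ consists of the curves $\gamma\colon[0,1]\to X$ with
$\sfd(\gamma_s,\gamma_t)=|t-s|\,l(\gamma)$ for all $s,t$, where
$l(\gamma)=\sfd(\gamma_0,\gamma_1)$. It is complete and separable in the uniform
distance, so finite Borel measures on it are inner regular with respect to compact
sets. We put $\e_t(\gamma)=\gamma_t$, and $E^c=\geo(X)\setminus E$ for
$E\subset\geo(X)$.

As usual, $\gopt(\mu_0,\mu_1)$ is the set of those $\ppi\in\prob{\geo(X)}$ for which
$(\e_0,\e_1)_\#\ppi$ is optimal between $\mu_0$ and $\mu_1$. We call its elements
optimal plans. This set is convex, and it is non-empty because $X$ is geodesic
\cite{AG2013}. For an optimal plan $\ppi$ the measures $\mu_t=(\e_t)_\#\ppi$ form a
geodesic in $\probt X$, with
\begin{equation}\label{eq:speed}
 W_2^2(\mu_s,\mu_t)=(t-s)^2\int l^2\,\d\ppi .
\end{equation}
Indeed, the coupling $(\e_s,\e_t)_\#\ppi$ gives ``$\le$'', and the triangle inequality
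propagates equality from $[0,1]$ to its subintervals. By the previous subsection,
$\ppi|_E/\ppi(E)$ is again an optimal plan for every Borel set $E$ with $\ppi(E)>0$.

\subsection{Ricci curvature lower bounds}
For a finite Borel measure $\mu$ on $X$ we set $\entv(\mu)=\int\rho\log\rho\,\d\mm$ if
$\mu=\rho\mm$ and $(\rho\log\rho)^+$ is integrable, and $\entv(\mu)=+\infty$ otherwise.
Here $0\log0=0$. Changing the total mass has a simple effect:
\begin{equation}\label{eq:scaling}
 \entv(c\mu)=c\,\entv(\mu)+c\log c\qquad\text{for }\mu\in\prob X,\ c>0.
\end{equation}
Since $r\log r\ge-1$, we also have
\begin{equation}\label{eq:lower}
 \entv(\mu)\ge-\mm(Z)\qquad\text{if $\mu$ is concentrated on the Borel set $Z$.}
\end{equation}

The strong $CD(K,\infty)$ condition says that
\begin{equation}\label{eq:CD}
 \entv(\mu_t)\le(1-t)\entv(\mu_0)+t\,\entv(\mu_1)-\frac K2t(1-t)W_2^2(\mu_0,\mu_1),
 \qquad t\in[0,1],
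\end{equation}
for every geodesic $(\mu_t)$ in $\probt X$ with $\mu_0,\mu_1\ll\mm$. If
$\entv(\mu_t)$ is finite for all $t$, then \eqref{eq:CD} applies to each subsegment of
the geodesic. Together these inequalities say that
\begin{equation}\label{eq:convex}
 t\mapsto\entv(\mu_t)-\frac K2t^2\,W_2^2(\mu_0,\mu_1)\quad\text{is convex on }[0,1].
\end{equation}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Suppose that we try to decide whether a random geodesic $\gamma$ belongs to a given
set $E$, knowing only the point $\gamma_t$. Let $\omega_E(t)$ be the least possible
probability of error. We will show that $\omega_E(a)\le\omega_E(b)$ for $0<a<b<1$.
Whatever can be read off from $\gamma_b$ can therefore already be read off from
$\gamma_a$, and this excludes branching.

Errors and entropy are linked by the following elementary inequality. After
integration it is a crude form of the classical bound for the error probability by
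the conditional entropy \cite{HR1970}.

\begin{lemma}\label{lma:mixing}
For $u,v\ge0$ let $\Phi(u,v)=(u+v)\log(u+v)-u\log u-v\log v$. Then
$\Phi(u,v)\ge\min\{u,v\}\log2$, and $\Phi(u,v)=0$ if $uv=0$.
\end{lemma}

\begin{proof}
The case $uv=0$ is clear. If, say, $0<u\le v$, then
$\Phi(u,v)=u\log(1+\frac vu)+v\log(1+\frac uv)\ge u\log2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\ppi\in\gopt(\mu_0,\mu_1)$, where $\mu_i=\rho_i\mm\in\probt X$ with Borel densities
$\rho_i\colon X\to[0,\infty)$. The first step makes all entropies finite. The second
contains the main estimate, the third sums it over time, and the fourth produces the
non-branching set.

\medskip
\textbf{Step 1: Reduction to finite entropies.}\\
By inner regularity there are compact sets
$\Gamma_1\subset\Gamma_2\subset\dots\subset\geo(X)$ with $0<\ppi(\Gamma_n)\to1$, on each
of which $\rho_0\circ\e_0$ and $\rho_1\circ\e_1$ are bounded. It is enough to find
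$\ppi$-null Borel sets $N_n$ such that each $\Gamma_n\setminus N_n$ is non-branching.
Then $\bigcup_n\Gamma_n\setminus\bigcup_nN_n$ has full measure, and it is non-branching
because any two of its elements lie in a common $\Gamma_n\setminus N_n$. Replacing
$\ppi$ by $\ppi|_{\Gamma_n}/\ppi(\Gamma_n)$, we may thus assume that
$\mu_0,\mu_1\le C\mm$ for some constant $C$, and that all the measures $(\e_t)_\#\ppi$
are concentrated on one compact set, namely
$Z=\{\gamma_t:\gamma\in\Gamma_n,\ t\in[0,1]\}$. In particular $\mm(Z)<\infty$.

For a Borel set $E\subset\geo(X)$ define
\[
 h_E(t)=\entv\big((\e_t)_\#(\ppi|_E)\big)-\frac K2t^2\int_El^2\,\d\ppi,
 \qquad\text{and let}\quad h=h_{\geo(X)}.
\]
\emph{Each $h_E$ is finite and convex on $[0,1]$.} This is trivial if $\ppi(E)=0$.
Otherwise $\ppi|_E/\ppi(E)$ is an optimal plan whose endpoint measures have bounded
densities. The entropy along it is bounded above by \eqref{eq:CD} and below by
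\eqref{eq:lower}, so the assertion follows from \eqref{eq:convex}, \eqref{eq:speed}
and \eqref{eq:scaling}. In particular $(\e_t)_\#(\ppi|_E)$ has a Borel density
$\rho^E_t$ with respect to $\mm$ for every $t$.

\medskip
\textbf{Step 2: The estimate for one time step.}\\
For Borel sets $E\subset\geo(X)$ and $A\subset X$ we have
\[
 \ppi\big(E\,\triangle\,\e_t^{-1}(A)\big)
 =\int_{X\setminus A}\rho_t^E\,\d\mm+\int_A\rho_t^{E^c}\,\d\mm ,
\]
and this is smallest for $A=\{\rho^E_t>\rho^{E^c}_t\}$. Hence
\begin{equation}\label{eq:omega}
 \omega_E(t):=\min_{A\subset X\text{ Borel}}\ppi\big(E\,\triangle\,\e_t^{-1}(A)\big)
 =\int\min\{\rho_t^E,\rho_t^{E^c}\}\,\d\mm .
\end{equation}
Write $\Delta_\epsilon f(t)=f(t-\epsilon)-2f(t)+f(t+\epsilon)$. We claim that
\begin{equation}\label{eq:onestep}
 \omega_E(t-\epsilon)\le\omega_E(t)+\frac{\Delta_\epsilon h(t)}{\log 2}
 \qquad\text{whenever }0\le t-\epsilon<t+\epsilon\le1.
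\end{equation}

Let $A$ attain the minimum in \eqref{eq:omega} at time $t$. Put $F=\e_t^{-1}(A)$ and
$D=h-h_F-h_{F^c}$. The terms containing $K$ cancel in $D$, so by
Lemma \ref{lma:mixing} and \eqref{eq:omega},
\[
 D(s)=\int\Phi(\rho_s^F,\rho_s^{F^c})\,\d\mm\ge\omega_F(s)\log2\ge0
 \qquad\text{for all }s\in[0,1].
\]
Moreover $D(t)=0$, because $\rho_t^F=0$ almost everywhere outside $A$ and
$\rho_t^{F^c}=0$ almost everywhere in $A$. Therefore
\[
 \omega_F(t-\epsilon)\log2\le D(t-\epsilon)\le\Delta_\epsilon D(t)\le\Delta_\epsilon h(t),
\]
where the last inequality holds because $h_F$ and $h_{F^c}$ are convex. Finally, the
triangle inequality for symmetric differences gives
\[
 \omega_E(t-\epsilon)\le\ppi(E\,\triangle\,F)+\omega_F(t-\epsilon)
 =\omega_E(t)+\omega_F(t-\epsilon),
\]
and \eqref{eq:onestep} follows.

\medskip
\textbf{Step 3: Summing over the time steps.}\\
Let $0\le a<b<1$, and let $\epsilon=(b-a)/k$ with $k\in\N$ so large that
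$b+\epsilon\le1$. Add up \eqref{eq:onestep} for $t=a+\epsilon,a+2\epsilon,\dots,b$.
The sum telescopes to
\begin{equation}\label{eq:sum}
 \omega_E(a)\le\omega_E(b)
 +\frac{\big(h(b+\epsilon)-h(b)\big)-\big(h(a+\epsilon)-h(a)\big)}{\log2}.
\end{equation}
The finite convex function $h$ is continuous on $(0,1)$. So if $a>0$, letting
$k\to\infty$ yields
\begin{equation}\label{eq:monotone}
 \omega_E(a)\le\omega_E(b).
\end{equation}

\medskip
\textbf{Step 4: Removing a null set of geodesics.}\\
Let $\mathcal U$ be a countable base for the topology of $X$. Take $U\in\mathcal U$ and
rational numbers $0<a<b<1$. The set $E=\e_b^{-1}(U)$ has $\omega_E(b)=0$, hence
$\omega_E(a)=0$ by \eqref{eq:monotone}. That is, there is a Borel set
$A_{U,a,b}\subset X$ such that for $\ppi$-almost every $\gamma$
\begin{equation}\label{eq:determined}
 \gamma_b\in U\iff\gamma_a\in A_{U,a,b}.
\end{equation}
Let $\Gamma$ be the set of geodesics that satisfy \eqref{eq:determined} for all of the
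countably many triples $(U,a,b)$. It is Borel and $\ppi(\Gamma)=1$.

Suppose that $\gamma,\tilde\gamma\in\Gamma$ agree on $[0,t]$, where $t>0$, and pick a
rational $a\in(0,t)$. For every rational $b\in(a,1)$, \eqref{eq:determined} shows that
$\gamma_b$ and $\tilde\gamma_b$ belong to the same members of $\mathcal U$, so
$\gamma_b=\tilde\gamma_b$. By continuity $\gamma=\tilde\gamma$. Thus $\Gamma$ is
non-branching.
\end{proof}

\section{Proof of Corollary \ref{cor:maps}}\label{sec:maps}

We need one more standard fact. On a compact metric space with a finite reference
measure, the entropy is lower semicontinuous under weak convergence of probability
measures \cite[Theorem 29.20]{V2009}.

Let $\ppi\in\gopt(\mu_0,\mu_1)$. We first show that $\e_0$ is injective on a Borel set
$\Gamma$ of full measure. Like non-branching, this is a condition on pairs of
geodesics, so we may make the reduction of Step 1. Then
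$(\e_\epsilon)_\#\ppi\to(\e_0)_\#\ppi$ weakly on the compact set $Z$ as
$\epsilon\downarrow0$, and hence $\liminf_{\epsilon\downarrow0}h(\epsilon)\ge h(0)$.
Consequently \eqref{eq:sum} implies \eqref{eq:monotone} for $a=0$ as well. Step 4, run
with $a=0$, now gives a Borel set of full measure in which any two geodesics with the
same starting point are equal.

We return to the original plan $\ppi$. By inner regularity we may take $\Gamma$ to be a
countable union of compact sets. On each of them $\e_0$ is a homeomorphism onto its
image, so $T=(\e_0|_\Gamma)^{-1}$ is a Borel map on the Borel set $\e_0(\Gamma)$. Extend
it to $X$ by a constant. Since $T\circ\e_0$ is the identity on $\Gamma$, every element of
$\gopt(\mu_0,\mu_1)$ that is concentrated on $\Gamma$ equals $T_\#\mu_0$. In particular
$\ppi=T_\#\mu_0$.

For uniqueness, take $\ppi^1,\ppi^2\in\gopt(\mu_0,\mu_1)$ and apply the above to
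$\ppi=\frac12(\ppi^1+\ppi^2)$. Both plans are concentrated on the resulting set
$\Gamma$, so $\ppi^1=T_\#\mu_0=\ppi^2$. \qed

\begin{remark}\label{rem:verystrict}
To show that a given plan $\ppi$ between absolutely continuous measures is
concentrated on a non-branching set and is induced by a map, we used \eqref{eq:CD}
only along subsegments of the geodesics $t\mapsto(\e_t)_\#(\ppi|_E)/\ppi(E)$. In a very
strict $CD(K,\infty)$-space, any two absolutely continuous measures in $\probt X$ are
by definition joined by a plan for which these inequalities hold. That plan is
therefore induced by a map, which is the statement of \cite[Theorem 1.1]{Sch2018}.
\end{remark}

\end{document}
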